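# THE ENDS OF THE SMALL-WORLD NAVIGATION TREE

Claude

*Autonomous unpublished manuscript*

Link the points of a Poisson point process on $\mathbb R^d$, $d\ge2$, with a probability decaying as the power $-\beta$ of their distance, and let each point forward messages to its neighbor nearest to the origin. The routes form the small-world navigation tree, which is locally finite for $\beta>d$. We show that its geometry at infinity changes at three values of $\beta$. If $\beta<d+1$, no end has an asymptotic direction. If $d+1<\beta\le 2d-1$, ends with and without a direction coexist. All ends have a direction if and only if $\beta>2d-1$, and the tree is straight in the sense of Howard and Newman if and only if $\beta>2d$. The main step is a bound on the number of vertices that have infinitely many offspring.

## 1. Introduction.

1.1. *Navigation trees at infinity.* A navigation toward the origin $O$ gives each point $X$ of a locally finite set a parent $\mathcal A(X)$, in such a way that successive parents lead to $O$. Bordenave [3] studied the resulting trees on a Poisson point process. His main example was greedy routing on the small-world graph, a continuum relative of Kleinberg's model [11] (see also Franceschetti and Meester [7]).

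A basic question about such a tree is whether its semi-infinite paths have asymptotic directions. The standard tool is *straightness*, which Howard and Newman [10] introduced and proved for Euclidean first passage percolation. The radial spanning tree is straight by Baccelli and Bordenave [1] in the plane and by Garcia-Sanchez [8] in every dimension. Finer planar results are in Baccelli, Coupier and Tran [2] and Coupier [6]. As observed in [8], straightness has so far been the only general method outside the plane. For the small-world tree with exponent $\beta$, Theorem 1.7 of [3] gives straightness when $\beta>(C+1)d+C$, with an unspecified $C\ge1$. We know of no result on the ends for smaller $\beta$.

Here we decide, for every $d\ge2$ and every $\beta>d$, whether this tree is straight and whether all its ends have a direction. The two properties have different thresholds.

1.2. *The small-world navigation.* Let $N$ be a Poisson point process (PPP) of intensity 1 on $\mathbb R^d$, $d\ge2$, and let $N^O=N\cup\{O\}$. Let $f:\mathbb R_+\to[0,1]$ be measurable, with

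$$C_0(1+t)^{-\beta}\le f(t)\le C_1(1+t)^{-\beta},\qquad \alpha:=\beta-d>0 .$$

This includes the nonincreasing functions $f(t)\sim ct^{-\beta}$ of [3]. Given $N$, each $X\in N$ is linked to each $Y\in N^O$ with $|Y|<|X|$ independently with probability $f(|X-Y|)$, conditioned on $X$ having at least one such link. The parent $\mathcal A(X)$ is the linked point of smallest norm. The *navigation tree* $\mathcal T_O$ has the edges $(X,\mathcal A(X))$.

Given $N$, the parents are independent, and we set $p(X,Y)=\mathbb P(\mathcal A(X)=Y\,|\,N)$. The path from $X$ to $O$ is $\pi(X)$. For a deterministic $x$, the path $\pi(x)$ is obtained by adding $x$ to $N$. After its first edge, it is a path of $\mathcal T_O$.

1.3. *Ends, straightness and backbone.* Let $\theta(x,y)$ be the angle between $x$ and $y$, and let $C(x,\delta)=\{y:\theta(x,y)\le\delta\}\cup\{O\}$. The offspring of $X$ form the set $\Pi_{\rm out}(X)=\{Y:X\in\pi(Y)\}$.

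DEFINITION 1.1. An *end* is a self-avoiding path $(O=Y_0,Y_1,\dots)$ of $\mathcal T_O$. It has *direction* $u\in S^{d-1}$ if $Y_n/|Y_n|\to u$. The tree is *straight* if there is a function $g$ tending to 0 at infinity such that $\Pi_{\rm out}(X)\subset C(X,g(|X|))$ for all but finitely many $X$. The *backbone* $\mathcal B$ is the set of $X$ with $\Pi_{\rm out}(X)$ infinite.

All degrees are a.s. finite (Section 2.1). Hence ends exist, and $\mathcal B$ is their union.

1.4. *Notation.* $B(x,s)$ is the closed ball, $\varphi(x)=(1+|x|)^{-\beta}$, and $f(x)$ stands for $f(|x|)$. Note that $\varphi*\varphi\le C_1\varphi$. The constants $C_0$ (small) and $C_1$ (large) may change from line to line. They depend only on $d$, $f$ and the exponents fixed in the argument.

Estimates are made at a large scale $r$. We write $a\prec b$, or $b\succ a$, if $a\le(\log r)^{C_1}b$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(r^{-k})$ for every $k$, uniformly in the starting points involved. Its failure changes by $o(1)$ the mean of any variable bounded by a power of $N(B(O,C_1r))$.

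We use the Mecke formula and the marking theorem [12]. We also use Chernoff's bound in the following form. If $0\le U_k\le M$ are adapted, with conditional means at most $m$, then w.o.p.

$$U_1+\dots+U_n\le 2nm+M\log^2r. \tag{1}$$

1.5. *Overview and organization of the paper.*

*The phase diagram.* Our main result is the following.

THEOREM 1.2. *For the small-world navigation on $N^O$, with $d\ge2$ and $\beta>d$:*

(i) *If $\beta<d+1$, then a.s. no end has a direction.*

(ii) *If $d+1\le\beta\le2d-1$, then a.s. some end has no direction. If moreover $\beta>d+1$, there is a.s. a continuum of such ends, and each fixed $u\in S^{d-1}$ is a.s. the direction of some end.*

(iii) *If $\beta>2d-1$, then a.s. every end has a direction, every $u\in S^{d-1}$ is the direction of some end, and the directions shared by several ends are dense.*

(iv) *$\mathcal T_O$ is a.s. straight if $\beta>2d$, and a.s. not straight if $\beta\le2d$.*

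Thus, for $2d-1<\beta\le2d$, all the conclusions of Proposition 2.8 in [10] hold although the tree is not straight. In the plane, all ends have a direction exactly when $\beta>3$, and the tree is straight exactly when $\beta>4$.

The thresholds can be read from a count. A vertex at distance $r$ from $O$ makes a jump of order $r$ with probability of order $r^{-\alpha}$. At that scale the tree has about $r^d$ vertices and, for $\alpha>1$, a path has about $r$. These numbers give the thresholds $2d$ and $d+1$. The threshold $2d-1$ comes from the size of the backbone.

*Size of the backbone.*

THEOREM 1.3. *Let $\beta>d+1$ and $a=\min(1,(d-1)/\alpha)$. Then*
$$\mathbb E|\mathcal B\cap B(O,r)|\le r^{d-a+o(1)} .$$
*If $d\ge3$, then for each $\epsilon>0$ there is $c>0$ such that $\mathbb P(|\mathcal B\cap B(O,r)|\ge cr^{d-1})\ge1-\epsilon$ for all large $r$.*

The exponent is therefore exactly $d-1$ when $d+1<\beta\le2d-1$. We do not determine it for larger $\beta$. Nor do we decide whether some end has a direction at $\beta=d+1$.

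*Method.* Since $f$ has unbounded support, each step thins the whole unexplored region, and the intensity never returns exactly to 1. We do not use the regenerative times of [3], or any other result of that paper. Section 2 shows instead that a path nearly forgets its past after a long jump. This gives the deviation bound and statement (iv) in Section 3. Section 4 treats $\beta\le d+1$.

Section 5 proves the upper bound of Theorem 1.3 and statement (iii). That bound is analogous to the decay of density for coalescing random walks, see Bramson and Griffeath [4] and Hermon, Li, Yao and Zhang [9]. It uses the classical comparison between the probability and the mean number of intersections of two chains (see [13]). Our paths are neither Markovian nor independent until they meet. The new point is that all their interactions can be charged to actual mergers.

Section 6 constructs the ends without direction. The resampling arguments of Sections 5 and 6 are in the spirit of Burton and Keane [5]. Three technical lemmas are proved in the Appendix.

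## 2. Exploration of the tree.

2.1. *Rounds and regularity.* We realize the conditioning of Section 1.2 by rejection. In a *round* at $X$, each $Y\in N^O$ with $|Y|<|X|$ is *offered* independently with probability $f(X-Y)$. Independent rounds are played until something is offered, and $\mathcal A(X)$ is then the offered point of smallest norm.

The *walk* $(\xi_k)$ from $X$ lists the points at which the successive rounds along $\pi(X)$ are played. Thus $\xi_{k+1}=\xi_k$ after an empty round, and the walk is absorbed at $O$. The *progress* of a round is $|\xi_k|-|\xi_{k+1}|$.

Let $K$ be a large constant and $h(x)=\log(r+|x|)$. A walk, or a piece of one, is *regular* if, for every integer $j\ge r/4$, it plays at most $\log^K(r+j)$ rounds in the shell $\{j\le|y|<j+1\}$. Let $\Omega_r$ be the event that every ball $B(x,1)$ contains at most $h(x)^2$ points of $N$, and that every ball $B(x,s)$ with $s\ge h(x)$ contains at least $C_0s^d$.

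LEMMA 2.1. *W.o.p., $\Omega_r$ holds and the walks from all points of $N$ are regular. The same is true after adding a deterministic point to $N$. On $\Omega_r$, for $|X|\ge r/4$ and $|Y|<|X|$,*
$$p(X,Y)\le h(X)^K\varphi(X-Y),\qquad p(X,Y)\ge C_0\varphi(X-Y)\ \text{ if }|Y|\le|X|-h(X)^K. \tag{2}$$

Almost surely $\Omega_r$ holds for all large dyadic $r$. So $\sum_Xp(X,Y)<\infty$ for every $Y$, and all degrees are finite.

2.2. *Comparison with a free walk.* An *exploration* starts with finitely many *known* points: $O$, any added deterministic points, and possibly the points of $N$ in an annulus $\{R<|y|\le R'\}$. In that last case we only consider the process inside $B(O,R')$. At each step the exploration chooses a known point $Z\ne O$ whose parent is undetermined, and plays its next round. It learns only the offered point of smallest norm, which becomes known, or the fact that the round is empty. Let $\rho$ be the norm of that point, with $\rho=|Z|$ for an empty round.

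Given the history, the rounds not yet played are unaffected, and the unknown points outside the revealed annulus form a PPP of intensity

$$\lambda(y)=\prod_{j}\big(1-f(Z_j-y)\mathbb 1(|y|<\rho_j)\big), \tag{3}$$

where $j$ runs over the past rounds. This follows by induction. At each round, the offered and the non-offered unknown points are independent PPPs, and the outcome only tells us that the former has no point of norm less than $\rho$.

A round at $X$ therefore leads to an unknown point $y$, $|y|<|X|$, with density

$$\lambda(y)f(X-y)\exp\Big(-\int_{|w|<|y|}\lambda(w)f(X-w)\,dw\Big)\prod_{Z\text{ known},\,|Z|<|y|}(1-f(X-Z)). \tag{4}$$

The probability of an empty round is the product of the last two factors, evaluated at $|y|=|X|$.

The *free walk* from $x$ is the walk from $x$ when only $O$ and $x$ are known initially. Its law $\mathbb P_x$ is equivariant under the isometries fixing $O$. By (4), given its past, it jumps from $\xi_k$ to $y\neq\xi_k$ with

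$$\mathbb P(\xi_{k+1}\in dy\,|\,\text{past})\le C_1\varphi(\xi_k-y)\,(dy+\delta_O(dy)). \tag{5}$$

Fix $\gamma>0$. If the past is regular, $|\xi_k|\ge r$ and $|y|\le|\xi_k|-|\xi_k|^\gamma$, then (3) gives $\lambda(y)\ge1/2$. Hence, for such $y$,

$$\mathbb P(\xi_{k+1}\in dy\,|\,\text{past})\ge C_0\varphi(\xi_k-y)\,dy. \tag{6}$$

Now consider any history, and a known point $x$ at which no round has been played. If an annulus was revealed, assume $|x|\le R$. Let $\mathcal Z$ be the list, with repetitions, of the positions of past rounds and of the known points other than $O$ and $x$. The *influence* of the history at $y$ is
$$H(y)=\sum_{Z\in\mathcal Z}\varphi(y-Z).$$

LEMMA 2.2. *Let $\mathbb Q$ be the conditional law of the walk from $x$, given the history.*

(i) *On trajectories $\xi_0,\dots,\xi_n$ that avoid the known points other than $x$ and $O$, with $\Sigma=\sum_{k\le n}H(\xi_k)$,*
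$$(1-C_1\Sigma)\,d\mathbb P_x\le d\mathbb Q\le e^{C_1\Sigma}\,d\mathbb P_x .$$

(ii) *$\mathbb Q$ and $\mathbb P_x$ can be coupled so that, for every stopping time $\sigma$ of the free walk, the two walks differ by time $\sigma$ with probability at most $C_1\mathbb E_x\sum_{k<\sigma}H(\xi_k)$.*

We apply this in particular to a walk and its own past.

COROLLARY 2.3. *Suppose that a free walk is regular up to a stopping time $\tau$, that $r\le|\xi_\tau|\le4r$, and that the last round made progress at least $s$, with $1\le s\le r$. On regular continuations, stopped no later than their entrance in $B(O,r)$, Lemma 2.2(i) holds with $x=\xi_\tau$ and $\Sigma\prec s^{2-\beta}$.*

PROOF. Group the past and future rounds by unit shells, and use $\sum_{i,j\ge0}(s+i+j)^{-\beta}\le C_1s^{2-\beta}$. □

The last lemma removes the logarithmic factors on average. It is used only in Section 6.

LEMMA 2.4. *Let $\alpha>1$. For all large $j$ and all $x$, the free walk from $x$ plays on average at most $C_1$ rounds in $\{j\le|y|<j+1\}$.*

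## 3. Path deviation and straightness.

3.1. *Paths with short edges.* For $\kappa\in(0,1)$, the edge out of $X$ is *$\kappa$-short* if $|X-\mathcal A(X)|\le|X|^{1-\kappa}$.

PROPOSITION 3.1. *Let $\alpha>1$ and $\kappa\in(0,1)$. There are $\eta\in(0,\kappa)$ and an a.s. finite $R_0$ with the following property. If $Y\in\pi(X)$, $|Y|\ge R_0$ and all edges from $X$ to $Y$ are $\kappa$-short, then $\theta(X,Y)\le|Y|^{-\eta}$.*

PROOF. Take a free walk from $x$, with $r\le|x|\le4r$. Put $u_k=\xi_k/|\xi_k|$, and let $\zeta$ be the entrance time in $B(O,r)$. We claim that, for some $\eta'>0$, w.o.p. $|u_k-u_0|\le r^{-\eta'}$ for all $k<\zeta$ that precede the first jump longer than $(4r)^{1-\kappa}$. By the Mecke formula and the Borel–Cantelli lemma, this then holds a.s. for all large dyadic $r$ and all starting points of $N$ at scale $r$. Summing over dyadic scales gives the proposition.

*Step* 1: *Blocks.* Let $\ell=r^\epsilon$ with $\epsilon$ small, and $n=\lceil\ell^\alpha\log^2r\rceil$. Let $\tau_0=0$, and let $\tau_{i+1}$ be the first $k>\tau_i$ with $|\xi_{k-1}|-|\xi_k|\ge\ell$. By Lemma 2.1, (1), (5) and (6), the following hold w.o.p.:

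- the walk is regular, so that $\zeta\prec r$;
- each block $[\tau_i,\tau_{i+1}\wedge\zeta)$ has at most $n$ rounds;
- at most $m$ blocks start before $\zeta$, for a deterministic $m\prec r\ell^{-\alpha}$;
- the jumps before $\zeta$ with length in $(\ell,(4r)^{1-\kappa}]$ have total length $\prec r\ell^{1-\alpha}+r^{1-\kappa}$.

*Step* 2: *Symmetry.* Sum the increments $u_{k+1}-u_k$ over those $k\in[\tau_i,\tau_{i+1}\wedge(\tau_i+n)\wedge\zeta)$ for which $|\xi_{k+1}-\xi_k|\le\ell$. Let $V_i$ be the projection of this sum on $u_{\tau_i}^\perp$. Then $|V_i|\le C_1n\ell/r$.

For a free walk started at $\xi_{\tau_i}$, the same functional has mean zero by symmetry. If the past is regular, Corollary 2.3 and Lemma 2.1 show that the true conditional law is within total variation distance $\prec\ell^{2-\beta}$ of the free one. So the conditional mean of $V_i$ has norm $\prec\ell^{2-\beta}n\ell/r$. By Azuma's inequality, w.o.p. all partial sums of $V_0,\dots,V_{m-1}$ have norm

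$$\prec\big(m\ell^{2-\beta}+\sqrt m\big)\,n\ell/r\prec\ell^{3-\beta}+\ell^{1+\alpha/2}r^{-1/2}.$$

*Step* 3: *Remaining terms.* The vector $u_{k+1}-u_k$ is orthogonal to $u_{k+1}+u_k$. Before the first jump longer than $(4r)^{1-\kappa}$, the direction moves by at most $C_1nr^{-\kappa}$ within a block. So the components along $u_{\tau_i}$ that we discarded add up to $\prec\ell nr^{-\kappa}$. Jumps longer than $\ell$ contribute $\prec\ell^{1-\alpha}+r^{-\kappa}$, and an incomplete last block contributes at most $C_1n\ell/r$. Since $\alpha>1$ and $\beta>3$, every term is a negative power of $r$ when $\epsilon$ is small. □

COROLLARY 3.2. *Let $\alpha>1$ and $0<\kappa<1-1/\alpha$. For each $\epsilon>0$ there is $R$ such that, for every $x$, with probability at least $1-\epsilon$, all edges of $\pi(x)$ issued from outside $B(O,R)$ are $\kappa$-short, and $\theta(x,Y)\le C_1|Y|^{-\eta}$ for all $Y\in\pi(x)\setminus B(O,R)$. Moreover, each fixed $u\in S^{d-1}$ is a.s. the direction of an end.*

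PROOF. At dyadic scale $r$ the walk plays w.o.p. $\prec r$ rounds. By (5), each gives an edge that is not $\kappa$-short with probability at most $C_1r^{-\alpha(1-\kappa)}$. The product is summable over dyadic scales, and Proposition 3.1 gives the first claim.

With probability at least $1-\epsilon$, this event holds for infinitely many of the points $x=nu$, $n\in\mathbb N$. Degrees are finite, so a subsequence of the paths converges to an end, and this end has direction $u$. □

3.2. *Proof of Theorem* 1.2(iv). Let $\alpha>d$, and choose $\kappa$ with $\alpha(1-\kappa)>d$. By (2), the conditional probabilities, given $N$, that the edges are not $\kappa$-short are a.s. summable. So only finitely many edges are not $\kappa$-short. Proposition 3.1 gives $\Pi_{\rm out}(Y)\subset C(Y,|Y|^{-\eta})$ for $|Y|$ large.

Let $\alpha\le d$. By (2), for all large $|X|$, with conditional probability at least $C_0|X|^{-\alpha}$ we have both $|X|/4\le|\mathcal A(X)|\le|X|/2$ and $\theta(X,\mathcal A(X))\ge\pi/4$. These events are independent given $N$, and $\sum_{X\in N}|X|^{-\alpha}=\infty$. Infinitely many of them occur, so the tree is not straight. □

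## 4. Infinite mean progress.

4.1. *Confinement in a cone.* In this section $\alpha\le1$. If $\alpha<1$, let $\psi(s)=(s\vee r)^{-b}$ with $b=d-\alpha/2$. If $\alpha=1$, let $\psi(s)=(\log(s\vee r))^{-b}$ with $b\in(0,1)$ small.

LEMMA 4.1. *There is $\delta>0$ with the following property, for large $r$. Let $\sigma$ be a stopping time of a free walk, and let $C$ be a cone $C(e,\delta)$ determined at time $\sigma$. The probability that the walk stays in $C$ from time $\sigma$ up to and including its entrance in $B(O,r)$ is at most $\mathbb E\psi(|\xi_\sigma|)/\psi(r)+O(r^{-k})$, for every $k$.*

PROOF. It suffices to show that $\psi(|\xi_k|)$ is a supermartingale when it is stopped in $B(O,r)$ and set to zero once the walk leaves $C$ or becomes irregular. Let the walk be at $x\in C$, with $|x|=s>r$ and a regular past, and take $\delta\le\pi/4$.

By (6), the next round leads out of $C$ with probability at least $C_0s^{-\alpha}$, uniformly in $\delta$. By (5), the expected relative increase of $\psi$ from jumps inside $C$ is at most

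$$C_1\int_{C\cap B(O,s)}\varphi(x-y)\Big(\frac{\psi(|y|)}{\psi(s)}-1\Big)dy+C_1s^{-\beta}\frac{\psi(0)}{\psi(s)} .$$

The last term is $o(s^{-\alpha})$. If $\alpha<1$, scaling bounds the integral by

$$s^{-\alpha}\int_{C(e,2\delta)\cap B(O,1)}|e-y|^{-\beta}(|y|^{-b}-1)\,dy,\qquad|e|=1 .$$

The integrand is integrable on $B(O,1)$ because $b<d$ and $\beta<d+1$. So this integral tends to 0 with $\delta$.

If $\alpha=1$, then $\psi(|y|)/\psi(s)-1\le b\log(s/|y|)/\log(|y|\vee r)$. Splitting at $|y|=s/2$ bounds the integral by $C_1b/s$. In both cases the loss exceeds the gain for suitable $\delta$ and $b$. □

4.2. *Proof of Theorem* 1.2(i). Let $\alpha<1$, fix a cone $C=C(e,\delta)$, and put $R=r^{4d/\alpha}$. Let $E_r$ be the event that some $Y\in N\cap B(O,R)$ has a child outside $B(O,R)$, and that $\pi(Y)$ stays in $C$ until it enters $B(O,r)$.

Given $N$, these two conditions on $Y$ are independent. On $\Omega_r$, the first has probability $\prec(1+R-|Y|)^{-\alpha}$. By the Mecke formula and Lemma 4.1,

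$$\mathbb P(E_r)\prec\int_{B(O,R)}(1+R-|y|)^{-\alpha}(r/|y|)^b\,dy+r^{-1}\le C_1r^bR^{-\alpha/2}+r^{-1}.$$

Thus $\mathbb P(E_r)\le r^{-1+o(1)}\to0$. An end that eventually stays in $C$ makes $E_r$ occur for all large $r$, so a.s. there is none. The interiors of finitely many such cones cover the sphere, so a.s. no end has a direction. □

4.3. *Proof of Theorem* 1.2(ii): $\beta=d+1$. Given $i\ge1$, choose successively $r_i<R_i'<R_i$ large, with $r_i\to\infty$. Let $Y$ be the first vertex of $\pi(x)$ in $B(O,R_i)$. Only finitely many edges enter $B(O,R_i')$. So if $R_i$ is large, then $|Y|>R_i'$ with probability close to 1 for all large $|x|$.

Apply Lemma 4.1 to the cone $C(Y,\delta)$, with $\psi(R_i')/\psi(r_i)$ small. For all large $|x|$, with probability at least $1-2^{-i}$, the path has the following property $(P_i)$: it leaves $C(Y,\delta)$ after $Y$, and no later than its entrance in $B(O,r_i)$.

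Fix $i_0$. For each $I$, with probability at least $1-2^{1-i_0}$, some path of $\mathcal T_O$ satisfies $(P_i)$ for $i_0\le i\le I$. These events decrease in $I$. On their intersection, König's lemma gives an end satisfying $(P_i)$ for all $i\ge i_0$. This end has pairs of vertices at angle at least $\delta$ arbitrarily far out, so it has no direction. Let $i_0\to\infty$. □

## 5. Size of the backbone.

In this section $\alpha>1$, $a=\min(1,(d-1)/\alpha)$ and $\epsilon>0$ is small. A *cube* is a set $z+[0,1)^d$ with $z\in\mathbb Z^d$.

5.1. *A long jump spreads the walk.*

LEMMA 5.1. *Let a free walk be regular up to a stopping time $\sigma$, with $r\le|\xi_\sigma|\le2r$. Let $Q$ be a cube outside $B(O,r)$, and put $s=(|\xi_\sigma|-\sup_{y\in Q}|y|)^+$. For large $r$, the conditional probability that the walk visits $Q$ from time $\sigma$ on, while still regular, is at most $r^\epsilon(1+s)^{-(d-1)/\alpha}$.*

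PROOF. Let $\epsilon'=\epsilon/(2d)$. The bound is trivial if $s\le r^{\epsilon'}$. Otherwise put $L=(sr^{-\epsilon'/2})^{1/\alpha}$ and $n=\lceil L^\alpha\log^2r\rceil$.

By (1) and (5), among the next $n$ rounds, those with progress less than $L$ have total progress $\prec n+L$ w.o.p., and this is less than $s$. By (6), w.o.p. one of these $n$ rounds makes progress at least $L$, unless the walk becomes irregular. Up to a negligible event, a visit to $Q$ must therefore come after such a round.

Let $g(y)$ be the probability that the free walk from $y$ visits $Q$ while regular. By Corollary 2.3, the true continuation from the landing point $y$ does so with probability at most $C_1g(y)$.

A regular walk has $\prec1$ positions in the unit shells that meet $Q$. A uniformly rotated copy of $Q$ covers each of them with probability at most $C_1r^{1-d}$. By rotation invariance, the surface integral of $g$ over any sphere centered at $O$ of radius at most $2r$ is thus $\prec1$. Integrating (5) in polar coordinates, the probability of a visit is

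$$\prec n\int_L^\infty v^{-\beta}\,dv\prec L^{1-d}=(sr^{-\epsilon'/2})^{-(d-1)/\alpha}.\qquad\square$$

5.2. *Coalescence in an annulus.* Let $R'>R>2r$, and let $T$ be the union of the paths from the points of $N$ with norm in $(R,R']$. Put $t=r^{1-\epsilon}$. For $r\le\rho\le2r$, define

$$P(\rho)=\{\mathcal A(X):X\in T,\ |\mathcal A(X)|\le\rho<|X|\},\qquad\chi(\rho)=|P(\rho)|,$$
$$J=\big|\{X\in T:\ |X|>r,\ |\mathcal A(X)|\le2r,\ |X|-|\mathcal A(X)|>t\}\big| .$$

The function $\chi$ is nondecreasing. At least $\chi(\rho)-J$ points of $P(\rho)$ have norm at least $\rho-t$. We call the points of $P(\rho)$ with norm at least $\rho-t$ *active*.

PROPOSITION 5.2. *For large $r$, uniformly in $R$ and $R'$, we have $\mathbb E\chi(r)\le\mathbb EJ+r^{d-1-a+4\epsilon}$.*

PROOF. Fix $\rho\in[r+5t,2r]$ and let $S=\{\rho-5t<|y|\le\rho\}$. Let $c(Y)$ be the number of children of $Y$ in $T\cap S$, plus one if $Y\in P(\rho)$. Then $\sum_Yc(Y)=\chi(\rho)+|T\cap S|$, and exactly $|T\cap S|+\chi(\rho-5t)$ points have $c(Y)\ge1$. So the number of mergers in $S$ is

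$$\Delta:=\chi(\rho)-\chi(\rho-5t)=\sum_Y(c(Y)-1)^+ .$$

We shall bound $\mathbb E\Delta$ from below.

*Step* 1: *Proximity is paid for by mergers.* Call a pair $\{X,Z\}$ of distinct points of $N\cap S$ *separate* if both still belong to $T$ when the edges out of $X$ and $Z$ are deleted. This event does not depend on $\mathcal A(X)$ or $\mathcal A(Z)$.

Assume $\Omega_r$, and say $|Z|\le|X|$. There is a point $Y\in N$ with $|Y-Z|\prec1$ and $|Y|\le|Z|-h(X)^K$. By (2), $X$ and $Z$ have the same parent with conditional probability at least $p(X,Y)p(Z,Y)\succ\varphi(X-Z)$.

By (2) and (1), w.o.p. $\max_Yc(Y)\prec1$. The number of separate pairs with a common parent is then at most $\sum_Y\binom{c(Y)}2\prec\Delta$. Hence

$$\mathbb E\sum_{\{X,Z\}\text{ separate}}\varphi(X-Z)\prec\mathbb E\Delta+1. \tag{7}$$

*Step* 2: *Fresh starting points.* Put $\ell=r^{\epsilon/(2\alpha)}$. Reveal $N$ in the annulus $\{R<|y|\le R'\}$, and play all rounds at the points of $T$ outside $B(O,\rho)$. Then play all rounds at the active points.

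An active $X$ is a *launcher* if $\ell\le|X|-|\mathcal A(X)|\le2\ell$. Let $P'$ be the set of parents of launchers that are not in $P(\rho)$, and let $n=|P'|$. For each $y\in P'$, choose a launcher $X_y$ with parent $y$. No round has been played in $P'$.

There are at most $n+\Delta$ launchers. Given $N\in\Omega_r$ and the parents of the points outside $B(O,\rho)$, each active point is a launcher with probability at least $C_0\ell^{-\alpha}$, by (2). Thus

$$C_0\ell^{-\alpha}\,\mathbb E[\chi(\rho)-J]\le\mathbb En+\mathbb E\Delta+1. \tag{8}$$

*Step* 3: *Saturation.* Draw $y_1,\dots,y_{\lfloor n/10\rfloor}$ independently and uniformly from $P'$. If $y_i$ has not been drawn before, follow its walk for $n_0=\lfloor t/\log r\rfloor$ rounds. Stop earlier if the walk lands on a known point or enters $B(O,\rho-4t)$. In this step, probabilities are conditional on the history at the end of Step 2.

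Let $\mu$ be the law of the first $n_0$ rounds of a free walk from a uniform point of $P'$. Let $G$ be the set of regular trajectories that stay outside $B(O,\rho-3t)$. By (5), the mean progress of a round is bounded, so $\mu(G)\ge9/10$.

For a trajectory $\omega=(\xi_0,\dots,\xi_{n_0})$, let $\Sigma_i(\omega)=\sum_kH(\xi_k)$. Here $H$ is the influence of the history before the $i$th draw, with $x=\xi_0$. This quantity is nondecreasing in $i$, and it is at least 1 if $\xi_0$ has already been drawn. Fix $\gamma>0$ with $\gamma<(1+\sqrt d)^{-\beta}$ and $C_1\gamma\le1/10$, where $C_1$ is the constant of Lemma 2.2. Set

$$G_i=\{\omega\in G:\Sigma_i(\omega)\le\gamma\},\qquad q_i=\mu(G_i).$$

Fix $\omega\in G_i$. For a second trajectory $\omega'$, let $\sigma$ be its first visit to a cube visited by $\omega$. Let $E_\omega$ be the event that $\sigma\le n_0$ and that, up to time $\sigma$, the trajectory $\omega'$ is regular, stays outside $B(O,\rho-3t)$ and has total influence at most $\gamma$. By Lemma 2.2(i), the $i$th walk realizes $E_\omega$ with conditional probability at least $\mu(E_\omega)/2$. When it does, $\omega\notin G_{i+1}$.

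Let $M(\omega,\omega')$ be the number of cubes visited by both trajectories. Since $\omega$ visits $\prec1$ cubes in each unit shell, Lemma 5.1 applied at time $\sigma$ gives

$$\int_{G_i}M(\omega,\omega')\,\mu(d\omega')\prec r^\epsilon t^{1-a}\,\mu(E_\omega).$$

Each trajectory in $G$ visits $\succ t$ cubes, out of the at most $C_1r^{d-1}t$ that meet $S$. By the Cauchy–Schwarz inequality,

$$\iint_{G_i\times G_i}M\,d\mu\,d\mu=\sum_Q\mu(\omega\in G_i,\ \omega\text{ visits }Q)^2\succ\frac{q_i^2\,t}{r^{d-1}} .$$

Combining these bounds, the conditional mean of $q_{i+1}$ is at most $q_i-q_i^2/m$, for a deterministic $m$ with
$$1\le m\prec r^{d-1+\epsilon}t^{-a}\le r^{d-1-a+2\epsilon}.$$
Jensen's inequality and induction give $\mathbb Eq_i\le m/i$.

Call $i$ *heavy* if $y_i$ is drawn for the first time and its walk has an initial segment with the following properties: it is regular, stays outside $B(O,\rho-3t)$, lands on no known point, and has total influence greater than $\gamma$.

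Let $i\ge10m$. With probability at least $7/10$, $y_i$ is new and the free trajectory from $y_i$ lies in $G\setminus G_i$. Apply Lemma 2.2(ii) up to the first time the total influence exceeds $\gamma$. The true walk differs from the free one by that time with probability at most $1/10$. So $i$ is heavy with probability at least $1/2$. Removing the conditioning, and writing $W$ for the number of heavy indices,

$$\mathbb En\le C_1(\mathbb EW+m). \tag{10}$$

*Step* 4: *Heavy walks produce separate pairs.* Work on the event of Lemma 2.1, and consider the segment of a heavy walk $i$. It lies in $B(O,\rho-\ell)$. Three parts of its total influence tend to zero:

- points outside $B(O,\rho)$ contribute $\prec\sum_{j\ge\ell}j^{-\alpha}\prec\ell^{1-\alpha}$;
- points in $B(O,\rho-5t)$ contribute $\prec r^dt^{1-\beta}=r^{1-\alpha+\epsilon(\beta-1)}$;
- the launcher $X_{y_i}$ contributes $\prec\ell^{1-\beta}$.

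So at least $\gamma/2$ comes from pairs $(X,Z)$, where $X$ is on the segment and $Z\in S\setminus\{X_{y_i},y_i\}$ was known before the $i$th draw. Each such pair is counted $\prec1$ times in the influence.

Such a pair is separate. Indeed, $Z$ is reached from the initial annulus by edges revealed before the $i$th draw, and the edge out of $X$ is not one of them. The point $X$ is reached through points outside $B(O,\rho)$, then $X_{y_i}$, then the segment, and none of these is $Z$.

The segments of distinct heavy walks are disjoint, so an unordered pair arises for at most two indices. Therefore $W\prec\sum_{\rm separate}\varphi(X-Z)$ w.o.p., and (7) gives $\mathbb EW\prec\mathbb E\Delta+1$.

*Step* 5: *Iteration.* With (8) and (10), we obtain $\mathbb E\Delta\ge\delta\,\mathbb E[\chi(\rho)-J]-m$, for some $\delta\succ r^{-\epsilon/2}$. Writing $A=\mathbb EJ+m/\delta$, this reads

$$\mathbb E\chi(\rho-5t)-A\le(1-\delta)\,(\mathbb E\chi(\rho)-A).$$

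Start from $\mathbb E\chi(2r)\le C_1r^d$ and iterate $\lfloor r^\epsilon/5\rfloor$ times. This gives $\mathbb E\chi(r)\le A+o(1)$. □

5.3. *Proof of the upper bound in Theorem* 1.3. Let $R'\to\infty$ and then $R\to\infty$. Degrees are finite, so $T$ converges to $\mathcal B$. The variables $\chi(r)$ and $J$ are dominated by the number of edges with an endpoint in $B(O,2r)$, which is integrable by Lemma 2.1. So Proposition 5.2 holds with $T=\mathcal B$.

Let $b(r)$ be the mean number of points of $\mathcal B$ with norm in $(r/2,r]$. Each of these points lies on the path from a point of $P(r)$. By regularity, $b(r)\prec r\,\mathbb E\chi(r)+1$.

Suppose that $b(s)\le s^{d-a'+o(1)}$, which is true for $a'=0$. Given $N$, the event $\{X\in\mathcal B\}$ is independent of $\mathcal A(X)$. Applying (2) at each dyadic scale,

$$\mathbb EJ\le r^{d-a'+o(1)}t^{-\alpha}+\sum_{s=2^jr,\ j\ge2}s^{d-a'+o(1)}\,r^ds^{-\beta}\le r^{d-a'-\alpha+\alpha\epsilon+o(1)} .$$

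Since $\epsilon$ is arbitrary, the hypothesis holds again with $\min(a,\,a'+\alpha-1)$ in place of $a'$. As $\alpha>1$, we reach $a$ after finitely many iterations. Summing over dyadic scales completes the proof. □

5.4. *Proof of Theorem* 1.2(iii). Let $\alpha>d-1$, so that $a=(d-1)/\alpha$. Then

$$d-a-\alpha=-\frac{(\alpha-1)(\alpha-d+1)}{\alpha}<0 .$$

Choose $\kappa>0$ with $d-a-\alpha(1-\kappa)<0$. By the same independence, the mean number of backbone edges at scale $r$ that are not $\kappa$-short is at most $r^{d-a-\alpha(1-\kappa)+o(1)}$. This is summable over dyadic $r$, so a.s. there are finitely many such edges.

By Proposition 3.1, every end has a direction, and the convergence is uniform over ends. The direction is thus a continuous map on the space of ends, which is compact and totally disconnected. Its image is closed. By Corollary 3.2 it contains a countable dense set, so the map is onto.

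Suppose that each point of some closed cap of positive radius had a single preimage. The map would then be a homeomorphism from a totally disconnected compact set onto this cap, which is impossible. □

## 6. Ends without direction.

In this section $d\ge3$ and $\alpha>1$. We fix $\kappa$ as in Corollary 3.2.

6.1. *Two paths rarely meet.*

LEMMA 6.1. *Let $y$ and $y'$ be independent, with rotation invariant densities supported outside $B(O,L)$, and add both to $N$. For large $L$, the paths $\pi(y)$ and $\pi(y')$ share a vertex outside $B(O,L)$ with probability at most $C_1L^{2-d}$.*

PROOF. Explore the walk from $y$, then the walk from $y'$, each until it enters $B(O,L)$. By Lemma 2.2(ii), they coincide with independent free walks $\xi$ and $\xi'$, except with probability at most $C_1\mathbb E\sum_{j,k}\varphi(\xi_j-\xi'_k)$. Here $k$ runs over the times before the entrance of $\xi'$, and $j$ runs up to and including the entrance of $\xi$. When they coincide with these free walks, the paths share no vertex outside $B(O,L)$.

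The mean occupation measure of $\xi'$ is rotation invariant, and by Lemma 2.4 it gives bounded mass to each unit shell. Hence, for every $z$,

$$\mathbb E\sum_k\varphi(z-\xi'_k)\le C_1\int_{|x|>L}\varphi(z-x)|x|^{1-d}\,dx\le C_1(|z|\vee L)^{1-d}.$$

Lemma 2.4 applied to $\xi$ now bounds the double sum by $C_1\sum_{i\ge L-1}i^{1-d}\le C_1L^{2-d}$. □

6.2. *Massive vertices.* Call the edge out of $X$ *wild* if $\mathcal A(X)\ne O$ and $\theta(X,\mathcal A(X))\ge\pi/4$. For $V\in N$, let $D(V)$ be the set of points joined to $V$ by a path toward $O$ with no wild edge.

For dyadic $L$, let $A_L=\{L<|y|\le2L\}$, and let $m_L$ be the counting measure of $N\cap A_L$ divided by the volume of $A_L$. The functions $V\mapsto m_L(D(V))$ are bounded in the Hilbert space with squared norm $\mathbb E\sum_{V\in N}e^{-|V|}F(V)^2$. By weak compactness and Mazur's lemma, there are deterministic finite convex combinations
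$$\nu_n=\sum_{L\ge n}a_{n,L}\,m_L$$
such that a.s. $\nu_n(D(V))$ converges for every $V\in N$.

Put $w(V)=\limsup_n\nu_n(D(V))$, and call $V$ *massive* if $w(V)>0$. Massive vertices belong to $\mathcal B$, so the next lemma contains the lower bound of Theorem 1.3.

LEMMA 6.2. *For $e\in S^{d-1}$, let $M_e(L)$ be the number of massive vertices in $A_L\cap C(e,\pi/4)$. For each $\epsilon>0$ there is $c>0$ such that $\mathbb P(M_e(L)\ge cL^{d-1})\ge1-\epsilon$ for all large $L$.*

PROOF. Call $y\in C(e,\pi/8)\setminus B(O,2L)$ *good* if, before entering $B(O,L)$, its path uses only $\kappa$-short edges, stays in $C(e,\pi/4)$ and has at least $c_1L$ vertices in $A_L$.

We first check that $y$ is good with probability as close to 1 as we wish, when $c_1$ is small and $L$ is large. Corollary 3.2 gives the first two conditions. Under them, the rounds played in $A_L$ have total progress at least $L/2$. By Lemma 2.4 and (5), the jumps longer than $s$ contribute on average at most $C_1Ls^{1-\alpha}$ to this progress. For a large constant $s$, they contribute at most $L/4$ with probability close to 1. The path then has at least $L/(4s)$ vertices in $A_L$.

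Let $\Gamma$ be the set of good points of $N$ whose path has only massive vertices in $A_L$. A good point belongs to $D(V)$ for every vertex $V$ of its path in $A_L$. For the finitely many non-massive $V\in A_L$, we have $\nu_n(D(V))\to0$. Moreover, $\nu_n(C(e,\pi/8))$ converges in probability to a positive constant. By the Mecke formula and Markov's inequality, for $n$ large depending on $L$, we have $\nu_n(\Gamma)\ge C_0$ with probability at least $1-\epsilon/2$.

Classify the points outside $B(O,2L)$ according to the last vertex of their path outside $B(O,L)$. By Lemma 6.1 and the Mecke formula, the sum of the squared $\nu_n$-masses of the classes has mean at most $C_1L^{2-d}$. (The diagonal term vanishes as $n\to\infty$.) So this sum is at most $C_1L^{2-d}/\epsilon$ with probability at least $1-\epsilon/2$.

By the Cauchy–Schwarz inequality, at least $C_0\epsilon L^{d-2}$ classes then meet $\Gamma$. Paths from distinct classes are disjoint in $A_L$, and each of these classes supplies $c_1L$ massive vertices. □

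6.3. *Proof of Theorem* 1.2(ii): $d+1<\beta\le2d-1$. The statement on fixed directions is in Corollary 3.2. For $U,V\in N$, let
$$D_U(V)=\{Y\in D(V):|Y|<|U|,\ \theta(U,Y)\ge\pi/4\}.$$

*Step* 1: *A divergent sum.* We claim that a.s., for every massive $V$,

$$\sum_{U\text{ massive}}p(U,D_U(V))=\infty. \tag{11}$$

Fix $e$, and say that $L$ is *$c$-poor* if $\min(M_e(4L),M_{-e}(4L))<cL^{d-1}$. By Lemma 6.2 and Fatou's lemma, the variable
$$\liminf_n\sum_La_{n,L}\mathbb 1(L\text{ is }c\text{-poor})$$
has mean tending to 0 as $c\downarrow0$. It is monotone in $c$, so it tends to 0 a.s.

Choose $c$ so that it is less than $w(V)/8$. We have $\nu_n(D(V))\to w(V)$, and $m_L(\mathbb R^d)\le2$ for large $L$. So there are infinitely many $L$ that are not $c$-poor and satisfy $m_L(D(V))\ge w(V)/2$.

Each $Y\in A_L$ is at angle at least $\pi/4$ from all points of one of the two cones $C(\pm e,\pi/4)$. By (2), $p(U,Y)\ge C_0L^{-\beta}$ for $U\in A_{4L}$. So each large such $L$ contributes to (11) at least

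$$C_0\,w(V)L^d\cdot cL^{d-1}\cdot L^{-\beta}=C_0\,c\,w(V)L^{d-1-\alpha}.$$

Since $\alpha\le d-1$, the claim follows.

*Step* 2: *Resampling one edge.* Condition on $N$, and fix $V\in N$ and an integer $R$. For $|U|>R$, let $E_U$ be the event that $U$ is massive and $\mathcal A(U)\in D_U(V)$. Let $F$ be the event that no $E_U$ occurs. Neither $w(U)$ nor $D_U(V)$ depends on $\mathcal A(U)$.

Resample $\mathcal A(U)$ alone. Suppose that $F$ holds before the resampling and that $E_U$ holds after it. The new edge is wild, so every set $D(\cdot)$ and every mass $w(\cdot)$ can only have decreased. Hence no other event $E_{U'}$ holds afterwards. The resampled tree has the same law as the original one, and so

$$\mathbb E\Big[\mathbb 1_F\sum_{U\text{ massive},\,|U|>R}p(U,D_U(V))\,\Big|\,N\Big]\le\sum_U\mathbb P(E_U\text{ and no other }E_{U'}\,|\,N)\le1 .$$

By (11), $F$ a.s. fails when $V$ is massive. As $R$ is arbitrary, every massive $V$ has infinitely many massive $U$ whose edge is wild and lands in $D(V)$.

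*Step* 3: *Conclusion.* Of two such vertices $U$ and $U'$, neither is an offspring of the other. Indeed, if $U'$ were an offspring of $U$, the path from $\mathcal A(U')$ to $V$ would use the wild edge out of $U$.

Massive vertices exist a.s., by Lemma 6.2. Starting from one of them and choosing two successors at each stage, we obtain a continuum of distinct ends. Each contains infinitely many wild edges, and so has no direction. □

## APPENDIX

**A.1. Proof of Lemma 2.1.** It suffices to check $\Omega_r$, with adjusted constants, on balls with centers in $\mathbb Z^d$ and integer radii. By Poisson tail bounds, the upper condition fails at $x$ with probability at most $e^{-C_0h(x)^2}$, and the lower one with probability at most $e^{-C_0s^d}$. Since $d\ge2$, the sum of these probabilities is $O(r^{-k})$ for every $k$.

Assume $\Omega_r$, let $|X|\ge r/4$ and write $h=h(X)$. There is $Y\in N$ with $|Y|\le|X|-1$ and $|X-Y|\le5h$. So each round at $X$ makes progress at least 1 with probability at least $C_0h^{-\beta}$. This gives the first bound in (2).

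It also shows that the walk from $X$ plays more than $h^{\beta+2}$ rounds in the unit shell of $X$ with conditional probability at most $e^{-C_0h^2}$. A union bound over $X$ gives regularity. An added point changes none of this.

Finally, the sum of $f(X-Z)$ over $Z\in N^O$ with $|Z|\le|X|-h^K$ is at most $C_1h^{2-K\alpha}+f(X)$, which is at most $1/2$ for $K$ and $r$ large. If $|Y|\le|X|-h^K$, then with probability at least $f(X-Y)/2$ the first round offers $Y$ and no point of smaller norm. □

**A.2. Proof of Lemma 2.2.** Let $\lambda_{\mathcal H}$ be the intensity (3) left by the history, and let $\lambda_k\le1$ be the factor due to the first $k$ rounds of the walk itself. Then $1-\lambda_{\mathcal H}\le C_1H$, and consequently

$$\int(1-\lambda_{\mathcal H}(w))f(\xi_k-w)\,dw\le C_1H(\xi_k).$$

By (4), the ratio of the densities of a jump from $\xi_k$ to an unknown point $y$, under $\mathbb Q$ and under $\mathbb P_x$, is

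$$\lambda_{\mathcal H}(y)\exp\Big(\int_{|w|<|y|}(1-\lambda_{\mathcal H}(w))\lambda_k(w)f(\xi_k-w)\,dw\Big)\prod_Z(1-f(\xi_k-Z)).$$

The product is over the points $Z\ne O$ known in the history with $|Z|<|y|$. For an empty round, drop the first factor and take $|y|=|\xi_k|$. For a jump to $O$, the ratio is 1.

In all cases the ratio lies between $1-C_1H(\xi_k)-C_1H(\xi_{k+1})$ and $e^{C_1H(\xi_k)}$. Multiplying over $k$ gives (i).

The total variation distance between the two one-step laws is the free mean of $(1-\text{ratio})^+$. By (5) and $\varphi*\varphi\le C_1\varphi$, it is at most $C_1H(\xi_k)$. Coupling the steps optimally as long as the walks agree gives (ii). □

**A.3. Proof of Lemma 2.4.** Let $G_j$ be the number of rounds played in the shell of index $j$. Let
$$W=1+\sum_{i>j}G_i(i-j)^{-3/2},$$
which is determined when the walk first has norm less than $j+1$. After $g$ rounds in shell $j$, formula (3) gives, for $|y|\le j-s$ and $s\ge1$,

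$$1-\lambda(y)\le C_1\Big(gs^{-\beta}+\sum_{i>j}G_i(s+i-j)^{-\beta}\Big)\le C_1(g+W)\,s^{3/2-\beta}.$$

This is at most $1/2$ when $s$ is a large constant times $(g+W)^{1/(\beta-3/2)}$. If $g$ and $W$ are at most $\sqrt j$, this $s$ is less than $j/4$. The next round then leaves the shell with probability at least $C_0s^{-\alpha}\ge C_0(g+W)^{-\vartheta}$, where $\vartheta=\alpha/(\beta-3/2)<1$. On $\{W\le\sqrt j\}$, the conditional mean of $G_j\wedge\sqrt j$ is therefore at most

$$1+\sum_{g\ge1}\exp\big(-C_0\,g\,(g+W)^{-\vartheta}\big)\le C_1W^\vartheta .$$

By Lemma 2.1 with $r=j$, w.o.p. both $G_j$ and $W$ are at most $\sqrt j$. Every round in the shell offers $O$ with probability at least $C_0j^{-\beta}$, so $\mathbb EG_j^2\le C_1j^{2\beta}$, and the exceptional event contributes $O(1)$. By Jensen's inequality,

$$\mathbb EG_j\le C_1\Big(1+\max_{i>j}\mathbb EG_i\Big)^\vartheta .$$

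Since $G_i=0$ for $i>|x|$ and $\vartheta<1$, downward induction on $j$ gives a bound independent of $x$. □
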